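# Uniqueness of the infinite vacant cluster of random interlacements, without path surgery

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Teixeira's theorem that the vacant set of random interlacements on $\mathbb Z^d$, $d\ge3$, has at most one infinite cluster at every level $u$. Earlier proofs reroute the trajectories that visit a box. We simply delete them. This suffices because, for any increasing event, the deleted trajectories can almost surely be replaced by a finite set.

## 1. Introduction

Let $\mathcal I$ be the random interlacement at level $u$ on $\mathbb Z^d$, introduced by Sznitman [S], and let $\mathcal V=\mathbb Z^d\setminus\mathcal I$ be its vacant set. A *cluster* is a nearest-neighbour connected component.

**Theorem** (Teixeira [T]). *For every $d\ge3$ and $u\ge0$, almost surely $\mathcal V$ has at most one infinite cluster.*

The Burton–Keane theorem [BK] does not apply, because $\mathcal V$ lacks finite energy. I know of two earlier proofs. Both combine ergodicity and the Burton–Keane count with surgery on trajectories, and both treat finitely many and infinitely many clusters separately.

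- Teixeira [T] performs three different surgeries. The last builds vacant tunnels in a slab and needs a geometric case analysis to show that their complement is connected.
- Mu and Sapozhnikov [MS] gave the simplest proof I know of, valid on all transient amenable transitive graphs. They start from the theorem that $\mathcal I$ is connected [S, TT], which needs a Burton–Keane argument of its own. They show by sprinkling that $\mathcal I$ stays connected when the middle parts of the trajectories through a finite set are erased. They then reroute those parts through what remains.

Panagiotis and Stauffer [PS] recently proved uniqueness without finite energy for a different class of models, in the strictly supercritical phase.

**What is new.** The proof below uses no rerouting, no tunnels, no connectedness of $\mathcal I$ and no sprinkling. It does not distinguish finitely many from infinitely many clusters.

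For a finite set $K$, let $\mathcal I_K$ be the union of the trajectories that avoid $K$. Passing from $\mathcal I$ to $\mathcal I_K$ is the obvious way to make $K$ vacant. The difficulty is that the deleted trajectories are infinite. Deleting them might therefore join vacant clusters at infinitely many places, and so fail to create a trifurcation. The following statement rules this out.

Call a measurable family $A$ of subsets of $\mathbb Z^d$ *increasing* if it is closed under taking supersets.

**Proposition.** *Let $K$ be finite and $A$ increasing. Almost surely, if $\mathcal I\in A$, then $\mathcal I_K\cup F\in A$ for some finite $F\subset\mathcal I$.*

To my knowledge, the Proposition and its use for uniqueness are new. It rests on the familiar principle that one extra, distant trajectory is hardly noticeable. That principle appears in proofs of zero–one laws for interlacements [PT, CP]. The closest related result I know is Collin's zero–one law for increasing non-local events [C]. None of these results is used here.

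We assume only the construction of the model. Section 2 recalls standard facts, Section 3 proves the Proposition, and Section 4 deduces the Theorem. Proofs of ergodicity and of the Burton–Keane count are included for completeness.

## 2. The model

The case $u=0$ is trivial, so fix $u>0$. A *trajectory* is a doubly infinite nearest-neighbour path, modulo time shift, that visits each site finitely often. In unions of sets, we identify a trajectory with its range. Let $W_K$ be the set of trajectories that visit $K$.

Sznitman [S, Section 1] constructs a translation-invariant measure $\nu$ on trajectories with the following description. For finite nonempty $K$, we have $\nu(W_K)=\operatorname{cap}(K)\in(0,\infty)$. Sample a trajectory from $\nu_K=\nu(\,\cdot\cap W_K)/\operatorname{cap}(K)$ and split it at its first visit to $K$. Given the entrance point $x$, the two halves are independent. The forward half is a simple random walk from $x$. The backward half is a simple random walk from $x$ conditioned on the positive-probability event that it never returns to $K$.

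Let $\omega$ be a Poisson process with intensity $u\nu$. Then $\mathcal I$ is the union of its trajectories. Those that visit $K$ are a Poisson number of independent samples from $\nu_K$, and they are independent of the rest. Write $W_z,\nu_z$ when $K=\{z\}$. Let $N_z=\omega(W_z)$, which is Poisson with mean $\lambda=u\operatorname{cap}(\{0\})$.

**Deleting trajectories.** By the independence just mentioned,

$$\mathcal I_K\text{ has the law of }\mathcal I\text{ conditioned on }\mathcal I\cap K=\emptyset. \tag{1}$$

The conditioning event has probability $e^{-u\operatorname{cap}(K)}>0$.

**Adding a trajectory.** If $Y\sim\nu_z$ is independent of $\omega$, then for every measurable $A$,

$$\mathbb P[\mathcal I\cup Y\in A]=\lambda^{-1}\,\mathbb E[N_z\,;\,\mathcal I\in A]. \tag{2}$$

This is a case of the Mecke formula. Adding $Y$ just raises the number of samples from $\nu_z$ by one, and $\mathbb P[N_z+1=n]=\frac n\lambda\,\mathbb P[N_z=n]$.

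**Decorrelation.** For every event $B$ determined by $\omega$,

$$\lambda^{-1}\,\mathbb E[N_z\,;\,B]\longrightarrow\mathbb P[B]\qquad\text{as }|z|\to\infty. \tag{3}$$

Indeed, a trajectory that visits both $y$ and $z$ visits one of them first. So, with $P_y$ the law of simple random walk from $y$,

$$\operatorname{Cov}(N_y,N_z)=u\nu(W_y\cap W_z)\le\lambda P_y[\text{hit }z]+\lambda P_z[\text{hit }y]\longrightarrow0 \tag{4}$$

as $|z|\to\infty$ with $y$ fixed. Since $\operatorname{Var}N_z=\lambda$ is bounded, $\operatorname{Cov}(h,N_z)\to0$ for every $h$ in the closed span in $L^2$ of the variables $N_y-\lambda$. For $h$ orthogonal to this span, the covariance is zero. Hence it tends to zero for all $h\in L^2$, and $h=1_B$ gives (3).

**Ergodicity** [S, Theorem 2.1]. Translation-invariant events for $\mathcal V$ have probability $0$ or $1$. Indeed, for finite $K$ and $L$,

$$\mathbb P[K\cup(L+z)\subset\mathcal V]=\mathbb P[K\subset\mathcal V]\,\mathbb P[L\subset\mathcal V]\,e^{u\nu(W_K\cap W_{L+z})},$$

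and the exponent tends to $0$ by (4). By inclusion–exclusion all cylinder events decorrelate, so $\mathcal V$ is mixing.

## 3. Proof of the Proposition

**Lemma 1.** *Let $R$ be the union of the ranges of $m$ simple random walks with fixed starting points, independent of each other and of $\omega$. Let $A$ be increasing. Almost surely, if $\mathcal I\cup R\in A$, then $\mathcal I\cup F\in A$ for some finite $F\subset R$.*

*Proof.* First consider one walk $X$. Put $R_t=\{X_0,\dots,X_t\}$ and

$$B=\{\mathcal I\cup R_t\in A\text{ for some }t<\infty\}.$$

Since $B\subset\{\mathcal I\cup R\in A\}$, it suffices to prove $\mathbb P[\mathcal I\cup R\in A]\le\mathbb P[B]$.

Fix $t$. Given $X$, sample $Y\sim\nu_{X_t}$ independently of $\omega$. Follow $X$ up to time $t$, and then follow the forward half of $Y$. By the Markov property, this path has the law of $X$. It is independent of $\omega$, and its range lies in $R_t\cup Y$. Using that $A$ is increasing, and then (2) conditionally on $X$, we get

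$$
\begin{aligned}
\mathbb P[\mathcal I\cup R\in A]&\le\mathbb P[\mathcal I\cup Y\cup R_t\in A]\\
&=\lambda^{-1}\,\mathbb E[N_{X_t}\,;\,\mathcal I\cup R_t\in A]\;\le\;\lambda^{-1}\,\mathbb E[N_{X_t}\,;\,B].
\end{aligned}
$$

Now let $t\to\infty$. For almost every fixed path $X$, we have $|X_t|\to\infty$, and $B$ is an event for $\omega$ that does not depend on $t$. So (3) gives $\lambda^{-1}\mathbb E[N_{X_t}1_B\mid X]\to\mathbb P[B\mid X]$. These quantities lie in $[0,1]$, so the right side of the display tends to $\mathbb P[B]$. This proves the case $m=1$.

For $m>1$, let $R'$ be the union of the first $m-1$ ranges. Condition on $R'$ and apply the case $m=1$ to the increasing family $\{S:S\cup R'\in A\}$. This replaces the last range by a finite subset. Then apply the induction hypothesis simultaneously to the countably many families $\{S:S\cup F\in A\}$, with $F\subset\mathbb Z^d$ finite. This replaces $R'$ by a finite subset. ∎

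*Proof of the Proposition.* Condition on the number $n$ of trajectories that visit $K$ and on their entrance points. If $n=0$, take $F=\emptyset$. Otherwise, consider $\mathcal I_K$ together with the $2n$ halves of these trajectories. By (1) and the description of $\nu_K$, they are distributed as $\mathcal I$ and $2n$ independent walks, conditioned on the event that $\mathcal I$ avoids $K$ and that $n$ specified walks never return to $K$. This event has positive probability, so the almost sure conclusion of Lemma 1 survives the conditioning. ∎

## 4. Proof of the Theorem

Say that a set $S\subset\mathbb Z^d$, connected or not, *has at least $k$ ends* if $S\setminus D$ has at least $k$ infinite clusters for some finite $D$.

**Lemma 2.** *If with positive probability $\mathcal V$ has at least $k$ ends, then with positive probability a single cluster of $\mathcal V$ has at least $k$ ends.*

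*Proof.* By countability, there are a deterministic finite set $D$ and sites $x_1,\dots,x_k$ such that the event

$$E=\{x_1,\dots,x_k\text{ lie in distinct infinite clusters of }\mathcal V\setminus D\}$$

has positive probability. Let $K$ be a box containing these sites, and put $\mathcal V_K=\mathbb Z^d\setminus\mathcal I_K$. Apply the Proposition to the increasing family

$$A=\{S:\text{every path joining two of the }x_i\text{ meets }S\cup D\}.$$

Almost surely on $E$, we obtain a finite $F\subset\mathcal I$ such that no two of the $x_i$ are connected in $\mathcal V_K\setminus(F\cup D)$. This set contains $\mathcal V\setminus D$, so each $x_i$ lies in an infinite cluster of it.

On the other hand, $K\subset\mathcal V_K$, so all the $x_i$ lie in one cluster of $\mathcal V_K$. That cluster therefore has at least $k$ ends. By (1), an event of positive probability for $\mathcal V_K$ has positive probability for $\mathcal V$. ∎

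The last ingredient is the classical counting argument of Burton and Keane, which needs no finite energy. Its proof is recalled in the appendix.

**Lemma 3** ([BK]; see also [LP, Chapter 7]). *A random subset of $\mathbb Z^d$ with translation-invariant law almost surely has no cluster with at least three ends.*

*Proof of the Theorem.* Suppose the Theorem fails. By ergodicity, $\mathcal V$ then almost surely has at least two infinite clusters, and hence at least two ends.

By Lemma 2 with $k=2$, with positive probability some cluster has at least two ends. There is almost surely another infinite cluster, so with positive probability $\mathcal V$ has at least three ends.

By Lemma 2 with $k=3$, with positive probability some cluster has at least three ends. This contradicts Lemma 3. ∎

**Remark.** The same proof gives the theorem of [MS] for transient amenable vertex-transitive graphs. Ergodicity under automorphisms is proved in [TT]. The hitting probabilities in (4) tend to zero, because the transition probabilities satisfy $p_n(y,z)\le p_{2\lfloor n/2\rfloor}(y,y)$, which is summable in $n$. In Lemma 2, take $K$ to be a ball. In Lemma 3, replace boxes by Følner sets and translates by images under automorphisms.

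## Appendix: proof of Lemma 3

Let $S$ be the random set. Call a finite connected set $U$ a *fork* if $U\subset S$ and $U$ is adjacent to at least three infinite clusters of $S\setminus U$. If $C$ is a cluster and $C\setminus D$ has at least three infinite clusters, with $D$ finite, then any finite connected $U$ with $C\cap D\subset U\subset C$ is a fork. By countability, it suffices to show that each fixed $U$ is a fork with probability $p=0$.

Let $\Lambda_n=[-n,n]^d\cap\mathbb Z^d$ and $\partial\Lambda_n=\Lambda_n\setminus\Lambda_{n-1}$. For large $n$, fix at least $cn^d$ disjoint translates of $U$ inside $\Lambda_{n-1}$, where $c=c(U)>0$. In the graph induced on $S\cap\Lambda_n$, contract each of these translates that is a fork to a single vertex.

Let $T$ be a minimal set of edges that connects the same pairs of sites of $S\cap\partial\Lambda_n$ as the contracted graph does. Then $T$ is a forest whose leaves lie in $\partial\Lambda_n$. Each contracted fork is connected to three sites of $\partial\Lambda_n$ that it separates from one another, so it has degree at least three in $T$.

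A finite forest has at least as many leaves as vertices of degree at least three. Taking expectations gives $p\,cn^d\le|\partial\Lambda_n|=O(n^{d-1})$, so $p=0$. ∎
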